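\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\usepackage{babel}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Optimal progressions in Riesz sequences]{Optimal progressions in
exponential Riesz sequences: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Londner proved that for each $\alpha\in(0,1]$ there is a subset of the circle,
of almost full measure, with the following property. It admits an exponential
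Riesz sequence whose frequencies contain arbitrarily long arithmetic
progressions of length $N$ and step $O(N^{\alpha})$, and it admits none with a
smaller exponent.

We give a short self-contained proof which treats all $\alpha\in(0,1]$ at once.
The Diophantine counting in the original argument is replaced by one
inequality, obtained by sorting frequencies into residue classes.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preliminaries}

Let $\bbT=\bbR/\bbZ$ carry Lebesgue measure of total mass $1$. Write
$e(t)=e^{2\pi it}$, and let $\|t\|$ be the distance from $t$ to $\bbZ$. Given a
measurable set $\cS\subset\bbT$ and $\Lambda\subset\bbZ$, a number $\gamma>0$ is
a \emph{lower Riesz bound} for the system
$E(\Lambda)=\{e(\lambda t)\}_{\lambda\in\Lambda}$ in $L^{2}(\cS)$ if
\[
\int_{\cS}\Big|\sum_{\lambda\in\Lambda}a_{\lambda}e(\lambda t)\Big|^{2}dt
\geq\gamma\sum_{\lambda\in\Lambda}|a_{\lambda}|^{2}
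\]
for all finitely supported coefficients. When such a $\gamma$ exists,
$E(\Lambda)$ is a \emph{Riesz sequence} in $L^{2}(\cS)$; the matching upper
bound is automatic, by Parseval's identity. A lower Riesz bound remains valid if
$\Lambda$ is translated or replaced by a subset.

The results quoted in the rest of this section are background, and none of them
is used in the proof.

\subsection{Density}

By a theorem of Landau \cite{Lan}, the frequencies of a Riesz sequence in
$L^{2}(\cS)$ have upper Beurling density at most $|\cS|$. Bourgain and Tzafriri
\cite{BouTz} showed that positive density can be achieved whenever $|\cS|>0$.
By Szemer\'edi's theorem \cite{Sze}, the frequencies then include arithmetic
progressions of every finite length.

\subsection{Arithmetic progressions}

It is natural to ask how small the step $\ell$ of such a progression can be in
terms of its length $N$. Bownik and Speegle \cite{BowSp} found a set of positive
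measure on which $\ell=o(N^{1/2}\log^{-3}N)$ is impossible. Londner and Olevskii
then identified the critical exponent.

\begin{thm*}[\cite{LonOle}]
Over any set of positive measure there is a Riesz sequence whose frequencies
contain arbitrarily long progressions with $\ell=O(N)$. For some set of positive
measure, $O(N)$ cannot be replaced here by $O(N^{\beta})$ for any $\beta<1$.
\end{thm*}

\section{Results}

\subsection{The classes $\cA(\alpha)$}

Londner \cite{Lon} introduced the following scale.

\begin{defn*}
For $\alpha\in[0,1]$, the class $\cA(\alpha)$ consists of the measurable sets
$\cS\subset\bbT$ for which there are $\Lambda\subset\bbZ$ and $C>0$ such that
$E(\Lambda)$ is a Riesz sequence in $L^{2}(\cS)$ and, for infinitely many $N$,
the set $\Lambda$ contains an arithmetic progression of length $N$ and step at
most $CN^{\alpha}$.
\end{defn*}

The main result of \cite{Lon} says that every exponent in $(0,1]$ is optimal for
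some set. Our purpose is to give a simpler proof of it.

\begin{thm}[{\cite[Theorem 3]{Lon}}]\label{thm:main}
For every $\alpha\in(0,1]$ and $\eps>0$ there is a compact set
$\cS_{\alpha}\subset\bbT$ with $|\bbT\setminus\cS_{\alpha}|\leq\eps$ and
\[
\cS_{\alpha}\in\cA(\alpha)\setminus\bigcup_{\beta<\alpha}\cA(\beta).
\]
\end{thm}

\subsection{Relation to the earlier proof}

We keep the outline of \cite{LonOle,Lon}. For each $\ell$, a small set
$U_{\ell}$ of period $1/\ell$ is removed from the circle. The Dirichlet kernel
rules out progressions that are too long, and admissible progressions of prime
step are glued together by translating them far apart. The construction and
Lemmas \ref{lem:lower} and \ref{lem:blocks} come from those papers; we include
the short proofs.

The difficulty is to show that a polynomial with $N$ frequencies in a
progression of prime step $p$ cannot concentrate on $\bigcup_{\ell}U_{\ell}$. In
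\cite[Section 3.3]{Lon} the indices $\ell$ are divided into five groups. Most of
the work goes into the range $cp\leq\ell\leq N$, where overlaps between
neighbourhoods of rational points are counted, by one method for $\alpha<1/2$
and by another for $1/2\leq\alpha<1$. The case $\alpha=1$ is quoted from
\cite{LonOle}.

Here a single inequality, Lemma \ref{lem:periodic}, serves for every $\ell$ and
every $\alpha$. Its bounds can simply be added up, so overlaps never have to be
examined. The first of the two bounds in that lemma is essentially the one used
in \cite{Lon} for small $\ell$. The second interpolates between the
orthogonality and Cauchy--Schwarz estimates used there for large $\ell$ and for
multiples of $p$, and it is this bound that disposes of the difficult range. It
is proved by splitting a polynomial into residue classes, a standard device
familiar from the large sieve inequality for one modulus.

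\section{Separating the classes $\cA(\alpha)$}

Fix $\alpha\in(0,1]$. We may assume that $0<\eps\leq1/12$.

\subsection{Construction of the set $\cS_{\alpha}$}

For $\ell\in\bbN=\{1,2,\ldots\}$ put
\[
\delta_{\ell}=\frac{c}{\ell^{1/\alpha}\log^{2}(\ell+1)},
\qquad\text{with $c>0$ chosen so that }\sum_{\ell\geq1}\delta_{\ell}=\eps.
\]
The sequence $\ell^{1/\alpha}\delta_{\ell}$ is nonincreasing, and hence so are
$\ell\delta_{\ell}$ and $\delta_{\ell}$. Define
\[
U_{\ell}=\{t\in\bbT:\|\ell t\|<\delta_{\ell}/2\},\qquad
\cS_{\alpha}=\bbT\setminus\bigcup_{\ell\geq1}U_{\ell}.
\]
The map $t\mapsto\ell t$ preserves the measure on $\bbT$, so
$|U_{\ell}|=\delta_{\ell}$. Thus $\cS_{\alpha}$ is compact and
$|\bbT\setminus\cS_{\alpha}|\leq\eps$.

\begin{lem}\label{lem:lower}
If $0\leq\beta<\alpha$, then $\cS_{\alpha}\notin\cA(\beta)$.
\end{lem}

\begin{proof}
Suppose that $E(\Lambda)$ has lower Riesz bound $\gamma$ in
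$L^{2}(\cS_{\alpha})$, and that $\Lambda$ contains a progression of length $N$
and step $\ell$. The kernel $D(u)=\sum_{k=0}^{N-1}e(ku)$ satisfies
$|D(u)|\leq1/(2\|u\|)$. Since $\cS_{\alpha}$ avoids $U_{\ell}$,
\begin{equation}\label{eq:upper}
\gamma N\leq\int_{\cS_{\alpha}}|D(\ell t)|^{2}dt
\leq\int_{\|u\|\geq\delta_{\ell}/2}|D(u)|^{2}du
\leq2\int_{\delta_{\ell}/2}^{\infty}\frac{du}{4u^{2}}=\frac{1}{\delta_{\ell}}.
\end{equation}
If $\ell\leq CN^{\beta}$, it follows that
\[
\frac{1}{\gamma}\geq N\delta_{\ell}
\geq\frac{c\,N^{1-\beta/\alpha}}{C^{1/\alpha}\log^{2}(CN^{\beta}+1)},
\]
which can hold for only finitely many $N$.
\end{proof}

\subsection{Uniting blocks}

The next lemma reduces the rest of the theorem to a statement about finite
progressions.

\begin{lem}\label{lem:blocks}
Let $B_{1},B_{2},\ldots$ be finite subsets of $\bbZ$ such that every $E(B_{j})$
has lower Riesz bound $\gamma$ in $L^{2}(\cS)$. Then there are integers $M_{j}$
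such that $E\big(\bigcup_{j}(M_{j}+B_{j})\big)$ has lower Riesz bound
$\gamma/2$ in $L^{2}(\cS)$.
\end{lem}

\begin{proof}
Let $w(n)=\int_{\cS}e(nt)\,dt$. By Bessel's inequality, $w(n)\to0$ as
$|n|\to\infty$. We can therefore choose the $M_{j}$ in turn, so large that the
blocks $\Lambda_{j}=M_{j}+B_{j}$ are disjoint and
\[
\sum_{\lambda\in\Lambda_{j}}\ \sum_{\mu\in\Lambda_{1}\cup\dots\cup\Lambda_{j-1}}
|w(\lambda-\mu)|\leq2^{-j-2}\gamma.
\]
Take finitely supported coefficients on $\bigcup_{j}\Lambda_{j}$ with
$\sum|a_{\lambda}|^{2}=1$, and expand
\[
\int_{\cS}\Big|\sum_{\lambda}a_{\lambda}e(\lambda t)\Big|^{2}dt
=\sum_{\lambda,\mu}a_{\lambda}\overline{a_{\mu}}\,w(\lambda-\mu).
\]
The pairs lying in a common block contribute at least $\gamma$ in total. As
$|a_{\lambda}a_{\mu}|\leq1$, the other pairs contribute at most
$2\sum_{j}2^{-j-2}\gamma\leq\gamma/2$ in absolute value.
\end{proof}

\subsection{Proving $\cS_{\alpha}\in\cA(\alpha)$}

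The blocks will be the following progressions.

\begin{lem}\label{lem:prime}
Let $p>8$ be prime, $L=\lfloor p/8\rfloor$ and $N=\lfloor L^{1/\alpha}\rfloor$.
Then $E(\{0,p,\ldots,(N-1)p\})$ has lower Riesz bound $1/2$ in
$L^{2}(\cS_{\alpha})$.
\end{lem}

We first bound the mass that a polynomial with these frequencies can place on
one of the removed sets.

\begin{lem}\label{lem:periodic}
Let $p,\ell,N\in\bbN$, and let $Q(t)=\sum_{k=0}^{N-1}a_{k}e(kt)$ with
$\sum|a_{k}|^{2}=1$. Then
\[
\int_{U_{\ell}}|Q(pt)|^{2}dt\leq\delta_{\ell}
+\gcd(p,\ell)\min\Big(\frac{1}{p},\frac{N\delta_{\ell}}{\ell}\Big).
\]
\end{lem}

\begin{proof}
Write $p/\ell=m/q$ in lowest terms, and sort the terms of $Q$ by the residue of
$k$ modulo $q$:
\[
Q(t)=\sum_{r=0}^{q-1}e(rt)\,Q_{r}(qt),\qquad
Q_{r}(u)=\sum_{\substack{j\geq0\\ r+jq<N}}a_{r+jq}\,e(ju).
\]
Put $F=\sum_{r}|Q_{r}|^{2}$. Each $Q_{r}$ has at most $\lceil N/q\rceil$ terms,
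so Parseval's identity and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:F}
\int_{\bbT}F(u)\,du=1,\qquad 0\leq F\leq\lceil N/q\rceil.
\end{equation}

Since $qp=m\ell$, we have $Q(pt)=\sum_{r}e(rpt)\,Q_{r}(m\ell t)$. The shift
$t\mapsto t+1/\ell$ is a unitary operator on $L^{2}(U_{\ell})$, and it
multiplies the $r$-th summand by $e(rm/q)$. These $q$ eigenvalues are distinct,
because $\gcd(m,q)=1$. Hence the summands are orthogonal in $L^{2}(U_{\ell})$,
and
\[
\int_{U_{\ell}}|Q(pt)|^{2}dt=\int_{U_{\ell}}F(m\ell t)\,dt
=\int_{-\delta_{\ell}/2}^{\delta_{\ell}/2}F(mu)\,du.
\]
The last interval is covered by $\lceil m\delta_{\ell}\rceil$ periods of
$F(mu)$, each of length $1/m$. The two parts of \eqref{eq:F} therefore bound the
integral by
\[
\frac{\lceil m\delta_{\ell}\rceil}{m}\leq\delta_{\ell}+\frac{1}{m}
\qquad\text{and by}\qquad
\delta_{\ell}\Big\lceil\frac{N}{q}\Big\rceil
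\leq\delta_{\ell}+\frac{N\delta_{\ell}}{q},
\]
respectively. Now substitute $m=p/\gcd(p,\ell)$ and $q=\ell/\gcd(p,\ell)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:prime}]
Let $Q$ be as in Lemma \ref{lem:periodic}. Since $\int_{\bbT}|Q(pt)|^{2}dt=1$,
we must show that the integral over $\bbT\setminus\cS_{\alpha}$ is at most
$1/2$.

Put $h(\ell)=\min(1/p,\,N\delta_{\ell}/\ell)$. For $\ell>L$ we have
$\delta_{\ell}\leq L\delta_{L}/\ell$, and
$N\delta_{L}\leq L^{1/\alpha}\delta_{L}\leq\delta_{1}\leq\eps$. Therefore
\[
\sum_{\ell\geq1}h(\ell)
\leq\frac{L}{p}+NL\delta_{L}\sum_{\ell>L}\frac{1}{\ell^{2}}
\leq\frac{L}{p}+N\delta_{L}\leq\frac{1}{8}+\eps.
\]
As $h$ is nonincreasing, $p\,h(kp)\leq\sum_{(k-1)p<\ell\leq kp}h(\ell)$ for
every $k\geq1$. As $p$ is prime, it follows that
\[
\sum_{\ell\geq1}\gcd(p,\ell)\,h(\ell)
\leq\sum_{\ell\geq1}h(\ell)+\sum_{k\geq1}p\,h(kp)
\leq2\sum_{\ell\geq1}h(\ell).
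\]
Summing Lemma \ref{lem:periodic} over $\ell$, we obtain
\[
\int_{\bbT\setminus\cS_{\alpha}}|Q(pt)|^{2}dt
\leq\eps+2\Big(\frac{1}{8}+\eps\Big)\leq\frac{1}{2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In Lemma \ref{lem:prime} the length $N$ tends to infinity with $p$, and the step
satisfies
\[
p\leq16L\leq16(N+1)^{\alpha}\leq32N^{\alpha}.
\]
Applying Lemma \ref{lem:blocks} to these progressions, one for each prime $p>8$,
gives $\cS_{\alpha}\in\cA(\alpha)$. Lemma \ref{lem:lower} completes the proof.
\end{proof}

\begin{rem*}
The logarithm in $\delta_{\ell}$ serves only to make $\sum\delta_{\ell}$
converge when $\alpha=1$. For $\alpha<1$ one may take
$\delta_{\ell}=c\,\ell^{-1/\alpha}$, and the same proofs apply. After rescaling
the circle, the resulting sets are those of \cite{Lon}. For them,
\eqref{eq:upper} also excludes arbitrarily long progressions with step
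$o(N^{\alpha})$.
\end{rem*}

\begin{thebibliography}{9}

\bibitem{BouTz}
J. Bourgain and L. Tzafriri,
\emph{Invertibility of ``large'' submatrices with applications to the geometry
of Banach spaces and harmonic analysis},
Israel J. Math. \textbf{57} (1987), 137--224.

\bibitem{BowSp}
M. Bownik and D. Speegle,
\emph{The Feichtinger conjecture for wavelet frames, Gabor frames and frames of
translates},
Canad. J. Math. \textbf{58} (2006), 1121--1143.

\bibitem{Lan}
H. J. Landau,
\emph{Necessary density conditions for sampling and interpolation of certain
entire functions},
Acta Math. \textbf{117} (1967), 37--52.

\bibitem{Lon}
I. Londner,
\emph{Optimal arithmetic structure in exponential Riesz sequences},
arXiv:1903.05570.

\bibitem{LonOle}
I. Londner and A. Olevskii,
\emph{Riesz sequences and arithmetic progressions},
Studia Math. \textbf{225} (2014), 183--191.

\bibitem{Sze}
E. Szemer\'edi,
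\emph{On sets of integers containing no $k$ elements in arithmetic progression},
Acta Arith. \textbf{27} (1975), 199--245.

\end{thebibliography}

\end{document}
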